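\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kb}{\bar{k}}
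\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\sco}{\mathrm{sc}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\aff}{\mathrm{aff}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\inv}{inv}

\title[Arbitrarily ramified tori and twisted Levi subgroups]{Parameterizing Conjugacy Classes of Arbitrarily Ramified Tori and Twisted Levi Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bG$ be a connected reductive group over a nonarchimedean local field $k$. We give an explicit parameterization of the rational conjugacy classes of all $k$-tori, all twisted Levi subgroups, and all connected reductive subgroups of full rank in $\bG$. Wild ramification is allowed, and there is no restriction on the characteristic or residual characteristic of $k$. From the parameter of a tame twisted Levi subgroup we compute its position in the Bruhat--Tits building; in the unramified case we recover DeBacker's triple $(F,\theta,w)$. When $\bG$ is tame and the residual characteristic is good, we also locate the point attached to any totally ramified maximal torus, tame or wild.
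\end{abstract}

\maketitle

\section*{Introduction}

Let $\bG$ be a connected reductive group over a nonarchimedean local field $k$, and let $K$ be the maximal unramified extension of $k$. In \cite[Theorem 5.5.4]{D22}, which extends \cite{D06}, DeBacker indexes the rational conjugacy classes of unramified twisted Levi subgroups of $\bG$, or equivalently of the $K$-split parts of their centers, by classes of elliptic triples $(F,\theta,w)$. The companion paper \cite{D23} concerns $K$-minisotropic maximal tori. It describes the rational classes in the $\bG(K)$-orbit of a given such torus, and it makes the description fully explicit for tame tori. Both papers defer the problem of general tame tori. Here we parameterize the rational classes of \emph{all} $k$-tori and \emph{all} connected reductive subgroups of full rank, with no hypothesis on $\bG$, on ramification, or on the characteristic.

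It is well known that the rational classes in a stable class of maximal tori are the orbits of an affine action of a finite group on a Galois cohomology set (see, for example, \cite{Re}). The linear part of this action is evident, and the problem is to find the translation part. For ramified tori this involves the arithmetic of $k$. Already in $\mathrm{SL}_2$, a quadratic extension $E/k$ gives two rational classes of tori when $-1$ is a norm from $E$, and one otherwise. It turns out that one norm condition for each symmetric orbit of roots is all that is ever needed.

Our main result is Theorem~\ref{thm:main}. We describe it here for $\bG$ split, with Weyl group $W$, cocharacter lattice $X$, and coroot lattice $Q$. A parameter is a quadruple $(\theta,\rho,a,\lambda)$ in which
\begin{itemize}
\item $\theta$ is a basis for the root system of a subgroup of full rank;
\item $\rho\colon\Gal(\kb/k)\to W$ is a homomorphism whose image stabilizes $\theta$;
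\item $a$ is a $\rho$-equivariant $\kb^\times$-valued function on the roots with $a_{-\alpha}=-a_\alpha$;
\item $\lambda$ is a torsion element of $Q/\bigl(\Z\check\theta+Q\cap\sum_\gamma(\rho(\gamma)-1)X\bigr)$.
\end{itemize}
Two parameters give the same rational class exactly when they differ by the action of $W$ and the move
\[
(a,\lambda)\longmapsto\bigl(a',\ \lambda+\textstyle\sum\check\alpha\bigr).
\]
The sum runs over the Galois orbits of roots $\alpha$ that contain $-\alpha$ and for which $a'_\alpha/a_\alpha$ is not a norm in the associated quadratic extension. For a general group, $W$ is extended by the Galois group and $\lambda$ is taken from a coset of $Q$.

No facet appears in a parameter, since the building of a wild subgroup has no canonical place in that of $\bG$. For a tame twisted Levi subgroup we compute the position of its building from the parameter, and for an unramified one we obtain the triple of \cite{D22} (Theorem~\ref{thm:building}). In \cite{D23} a point of the building is attached to every $K$-minisotropic maximal torus, and it is identified for tame tori and in type $A$. Theorem~\ref{thm:wild} identifies it whenever $\bG$ is tame and the residual characteristic is good. We do not locate wild subgroups in the building in the remaining cases; their classification does not depend on this.

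The main tool is the splitting invariant of Langlands and Shelstad. Section~\ref{sec:lift} rearranges their calculations \cite[\S\S2.1--2.3, 3.2]{LS} (see also \cite{Ka19}), in which the translation formula is implicit for maximal tori of quasi-split groups in characteristic zero. Our treatment of inner forms is modeled on the $z$-embeddings of \cite{Ka18}, and the use of Kac coordinates to locate points follows \cite{RLYG,D23}. Lattice descriptions for unramified maximal tori appear in \cite{Re,Iv}, stable classes of maximal tori in quasi-split groups in \cite{Gi,Ra}, and tori of classical groups in \cite{Wa}.

The paper is arranged as follows. Section~\ref{sec:notation} records the results that we quote, and Section~\ref{sec:lift} constructs lifts of Weyl group elements. The parameterization is proved in Section~\ref{sec:param}. Section~\ref{sec:stable} treats stable classes, embeddings, rational Weyl groups, and inclusions, and gives examples. Section~\ref{sec:building} concerns the building.

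\section{Notation}\label{sec:notation}

\subsection{Fields, groups, roots}
As in \cite{D22}, $k$ may be any complete discretely valued field with quasi-finite residue field. Let $p\geq0$ be the residual characteristic and $\nu$ the valuation, with $\nu(k^\times)=\Z$. Let $\kb$ be a separable closure, $K$ the maximal unramified subextension, and $\mathfrak F$ the residue field of $K$. Put $\Gamma=\Gal(\kb/k)$ and $I=\Gal(\kb/K)$, and let $\Fr\in\Gamma$ lift a topological generator of $\Gamma/I$. For a quadratic extension of finite subextensions of $\kb/k$, the norm group has index two, and it contains the units if the extension is unramified \cite[Chapter XIII]{Se}.

Let $\bG$ be a connected reductive $k$-group with center $\bZ$. Let $\bG^*$ be its quasi-split inner form, with a $k$-pinning whose torus is $\bT$. Write $X=X_*(\bT)$, and let $\Phi\supset\Phi^+\supset\Delta$ and $W$ be the \emph{absolute} roots and Weyl group. Let $Q$ be the coroot lattice, $V=Q\otimes\R$, and $P\subset V$ the coweight lattice. The group $\cW=W\rtimes\Gamma$ acts on $X$, $\Phi$, $Q$, $P$, and $V$.

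A \emph{full rank subgroup} of $\bG$ is a connected reductive $k$-subgroup containing a maximal torus of $\bG$. It is a \emph{twisted Levi subgroup} if it is a Levi subgroup over $\kb$. Such a subgroup is \emph{unramified} if it is a Levi factor of a parabolic $K$-subgroup. A reductive group is \emph{tame} if it splits over a tamely ramified extension.

Let $\Theta$ be the set of all bases of root systems of connected reductive $\kb$-subgroups of $\bG^*$ containing $\bT$. For $\theta\in\Theta$ write $\bM_\theta$ for the subgroup, $\bar\bM_\theta$ for its image in $\bG^*_{\ad}$, and $\Phi_\theta$, $W_\theta$, $\Z\check\theta$ for its roots, Weyl group, and coroot lattice.

\subsection{Galois cohomology}
Let $\bH$ be a connected reductive $k$-group, and let $\pi_1(\bH)$ be its cocharacter lattice modulo its coroot lattice. We use the following results \cite[\S\S11.5--11.7]{KP}; see also \cite{BT,Ko86,Ko97}.
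\begin{enumerate}
\item[(K1)] The Kottwitz homomorphism $\kappa\colon\bH(K)\to\pi_1(\bH)_I$ is surjective, functorial, and $\Fr$-equivariant, and equals $\nu$ for $\mathrm{GL}_1$. It maps $\bH(k)$ onto the $\Fr$-fixed elements.
\item[(K2)] Every class in $H^1(k,\bH)$ contains an unramified cocycle, that is, one trivial on $I$. The map $\kappa$ induces a bijection $H^1(k,\bH)\to H^1(\Gamma/I,\pi_1(\bH)_I)$.
\end{enumerate}
Evaluation at $\Fr$ identifies the last group with the torsion in $\pi_1(\bH)_\Gamma$ \cite[XIII, \S1]{Se}. So we have a functorial bijection
\[
\inv\colon H^1(k,\bH)\longrightarrow(\pi_1(\bH)_\Gamma)_{\mathrm{tor}} .
\]
For a cocycle $z$, let $\bH_z$ be the form of $\bH$ on which $\gamma$ acts by $\Int(z_\gamma)\circ\gamma$. If $c$ is a cocycle in $\bH_z$, then $cz$ is a cocycle in $\bH$, and
\begin{equation}\label{eq:twist}
\inv(cz)=\inv(c)+\inv(z).
\end{equation}
Indeed, we may take $z$ and then $c$ unramified, and $\kappa$ is a homomorphism.

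Fix an inner twisting $\bG^*_{\kb}\to\bG_{\kb}$, and let $\Psi$ be its orbit under precomposition with $\bG^*_{\ad}(\kb)$. It determines a class in $H^1(k,\bG^*_{\ad})=(P/Q)_\Gamma$. Fix a coset $\omega\in P/Q$ representing this class, and regard $\omega$ as a subset of $V$. It is stable under $W$. If $\bG=\bG^*$ we take $\omega=Q$.

\subsection{Buildings}
For a full rank subgroup $\bH$ of $\bG$, or of an inner form of $\bG$, let $\cB(\bH,E)$ be the enlarged building of $\bH/\bZ$ over $E$. Thus $\cB(\bG,E)$ is the reduced building of $\bG$. We use the following facts \cite{KP}; for (B3) see \cite{Pr}.
\begin{enumerate}
\item[(B1)] The group $\bH_{\sco}(K)$ is transitive on pairs consisting of an apartment of $\cB(\bH,K)$ and an alcove in it. Some such pair is $\Fr$-stable, and for any $\Fr$-stable pair the fixed points of the apartment form an apartment of $\cB(\bH,k)$.
\item[(B2)] A closed alcove of $\cB(\bG,K)$ meets each orbit of $\bG_{\sco}(K)$, and each orbit of $\ker\kappa$, exactly once. If it is $\Fr$-stable, it meets the $\bG_{\sco}(k)$-orbit of every $\Fr$-fixed point. The parahoric subgroups are the stabilizers of points in $\ker\kappa$.
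\item[(B3)] If $E/K$ is finite and tame, then $\cB(\bH,K)=\cB(\bH,E)^{\Gal(E/K)}$.
\end{enumerate}
If $\bL$ is a tame or unramified twisted Levi subgroup, then $\cB(\bL,K)$ embeds in $\cB(\bG,K)$ with canonical image.

\section{Lifts of Weyl group elements}\label{sec:lift}

The Weyl group does not in general lift to the normalizer of $\bT$. In this section we see that it does lift once its elements are paired with functions on the roots.

\subsection{Odd functions}
The pinning defines Tits lifts $n(w)\in\bG^*_{\sco}(\kb)$ for $w\in W$. In every characteristic they satisfy $\gamma(n(w))=n(\gamma w\gamma^{-1})$ and \cite[Lemma 2.1.A]{LS}
\begin{equation}\label{eq:tits}
n(u)n(w)=\Bigl(\prod_{\alpha>0,\ u^{-1}\alpha<0,\ (uw)^{-1}\alpha>0}\check\alpha(-1)\Bigr)n(uw).
\end{equation}
Call $a\colon\Phi\to\kb^\times$ \emph{odd} if $a_{-\alpha}=-a_\alpha$. An element $x=w\gamma$ of $\cW$ acts on odd functions by $(xa)_\alpha=\gamma(a_{x^{-1}\alpha})$. Put
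\[
n(x,a)=\Bigl(\prod_{\alpha>0,\ x^{-1}\alpha<0}\check\alpha(a_\alpha)\Bigr)n(w)\,\gamma\ \in\ \bG^*_{\sco}(\kb)\rtimes\Gamma .
\]
We use the same symbol for its image in $\bG^*(\kb)\rtimes\Gamma$.

\begin{lemma}\label{lem:mult}
For $x,y\in\cW$ and odd $a$ we have $n(xy,a)=n(x,a)\,n(y,x^{-1}a)$.
\end{lemma}

\begin{proof}
Since $\Gamma$ preserves $\Phi^+$, we have $n(w\gamma,a)=n(w,a)\gamma$ and $\gamma\,n(w,a)\gamma^{-1}=n(\gamma w\gamma^{-1},\gamma a)$. So we may assume $x,y\in W$. Sort the roots by the signs of $(\alpha,x^{-1}\alpha,(xy)^{-1}\alpha)$. By \eqref{eq:tits}, the right side is $t\,n(xy)$, where $t$ is the product of the $\check\alpha(a_\alpha)$ with signs $(+,-,\pm)$ or $(\pm,+,-)$, and the $\check\alpha(-1)$ with signs $(+,-,+)$.

A root $\alpha$ has signs $(+,-,+)$ exactly when $-\alpha$ has signs $(-,+,-)$. Such a pair contributes $\check\alpha(a_\alpha)\check\alpha(-a_\alpha)^{-1}\check\alpha(-1)=1$. The signs $(+,\pm,-)$ remain, and they give $n(xy,a)$.
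\end{proof}

\subsection{The cocycles of Langlands and Shelstad}\label{sec:adata}
A \emph{section} is a continuous homomorphism $\rho\colon\Gamma\to\cW$ of the form $\rho(\gamma)=w_\gamma\gamma$. Let $\bT_\rho$ be the $k$-torus whose cocharacter lattice is $X$ with $\Gamma$ acting through $\rho$. For a $\cW$-module $Y$ put $Y(\rho)=\sum_\gamma(\rho(\gamma)-1)Y$.

Let $k_\alpha$ and $k_{\pm\alpha}$ be the fixed fields of the stabilizers, under $\rho$, of $\alpha$ and $\{\pm\alpha\}$. A root $\alpha$, or its orbit, is \emph{symmetric} if $k_\alpha\neq k_{\pm\alpha}$. An \emph{$a$-datum} for $\rho$ is an odd function fixed by $\rho(\Gamma)$. To give one is to choose, for one root in each orbit of $\rho(\Gamma)\times\{\pm1\}$, an element $a_\alpha\in k_\alpha^\times$, which must have trace zero over $k_{\pm\alpha}$ if $\alpha$ is symmetric. In particular $a$-data exist.

\begin{defn}
For $a$-data $a,a'$ put
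\[
d(a,a')=\sum\check\alpha\ \in\ Q/Q(\rho).
\]
The sum has one term for each symmetric orbit $\rho(\Gamma)\alpha$ such that $a'_\alpha/a_\alpha\in k_{\pm\alpha}^\times$ is not a norm from $k_\alpha$.
\end{defn}

For symmetric $\alpha$ we have $2\check\alpha\in Q(\rho)$. Since the norm groups have index two, $2d(a,a')=0$ and $d(a,a'')=d(a,a')+d(a',a'')$.

Define $m_{\rho,a}$ by $n(\rho(\gamma),a)=m_{\rho,a}(\gamma)\,\gamma$, and write ${}^w\!\rho=w\rho w^{-1}$.

\begin{lemma}\label{lem:LS}
Let $a,a'$ be $a$-data for $\rho$.
\begin{enumerate}
\item $m_{\rho,a}$ is a cocycle, and its class is trivial in $\bG^*_{\sco}$, hence in $\bG^*$.
\item For $w\in W$, conjugation by $n(w,wa)$ takes $n(\rho(\gamma),a)$ to $n({}^w\!\rho(\gamma),wa)$.
\item $m_{\rho,a'}=\beta\,m_{\rho,a}$, where $\beta$ is a cocycle in $\bT_\rho$ and $\inv(\beta)$ is the image of $d(a,a')$ in $X/X(\rho)$.
\end{enumerate}
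\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mult}, $\gamma\mapsto n(\rho(\gamma),a)$ is a homomorphism, and $H^1(k,\bG^*_{\sco})$ is trivial by (K2). This proves (1). The same lemma gives
\[
n({}^w\!\rho(\gamma),wa)=n(w,wa)\,n(\rho(\gamma),a)\,n(w^{-1},a)
\]
and $n(w,wa)n(w^{-1},a)=1$. This proves (2).

For (3), put $b=a'/a$. Then $\beta(\gamma)$ is the product of the $\check\alpha(b_\alpha)$ with $\alpha>0$ and $\rho(\gamma)^{-1}\alpha<0$. Let $O$ be an orbit of $\rho(\Gamma)\times\{\pm1\}$. Let $\bJ_O$ be the $k$-torus of functions $f\colon O\to\kb^\times$ with $f_\alpha f_{-\alpha}=1$, where $(\gamma f)_\alpha=\gamma(f_{\rho(\gamma)^{-1}\alpha})$. There is a $k$-homomorphism
\[
\bJ_O\to\bT_\rho,\qquad f\mapsto\prod_{\alpha\in O/\pm}\check\alpha(f_\alpha).
\]
Let $\tilde b$ be the function on $O$ equal to $b$ on positive roots and to $1$ on negative roots. Since $\tilde b_\alpha\tilde b_{-\alpha}=b_\alpha$ and $b$ is invariant, $\beta_O(\gamma)=\tilde b/\gamma\tilde b$ is a cocycle in $\bJ_O$. The product of the images of the $\beta_O$ is $\beta$.

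If $O$ is not symmetric, then $X_*(\bJ_O)_\Gamma\cong\Z$, so $\inv(\beta_O)=0$. If $O$ is symmetric, then $X_*(\bJ_O)_\Gamma\cong\Z/2\Z$, and the generator maps to the class of $\check\alpha$ for $\alpha\in O$. In this case $\beta_O$ is a coboundary if and only if $\tilde b\,\bJ_O(\kb)$ contains an invariant function. Equivalently, $b_\alpha=c_\alpha c_{-\alpha}$ for some invariant function $c$, which says that $b_\alpha$ is a norm from $k_\alpha$. As $\inv$ is bijective and functorial, (3) follows.
\end{proof}

\section{A parameterization of full rank subgroups}\label{sec:param}

We first classify full rank subgroups together with a marking, and then divide by $W$.

\subsection{An indexing set}
A \emph{type} is a pair $(\theta,\rho)$ where $\theta\in\Theta$ and $\rho$ is a section with $\rho(\Gamma)\theta=\theta$. Put
\[
\Lambda_{\theta,\rho}=\Z\check\theta+\bigl(Q\cap X(\rho)\bigr)\qquad\text{and}\qquad V_{\theta,\rho}=\R\check\theta+V(\rho).
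\]
Since $Q(\rho)\subset Q\cap X(\rho)\subset V(\rho)$, the lattice $\Lambda_{\theta,\rho}$ spans $V_{\theta,\rho}$.

\begin{defn}\label{def:param}
Let $\cP$ be the set of \emph{parameters} $(\theta,\rho,a,\lambda)$, where $(\theta,\rho)$ is a type, $a$ is an $a$-datum for $\rho$, and $\lambda\in\omega\cap V_{\theta,\rho}$. Write $(\theta,\rho,a,\lambda)\sim(\theta,\rho,a',\lambda')$ if
\[
\lambda-\lambda'\equiv d(a,a')\pmod{\Lambda_{\theta,\rho}},
\]
and let $\cP(\theta,\rho)$ be the set of $\sim$-classes of type $(\theta,\rho)$. The group $W$ acts on $\cP$ by $w(\theta,\rho,a,\lambda)=(w\theta,{}^w\!\rho,wa,w\lambda)$, preserving $\sim$. For $\mu,\mu'\in\cP$ write $\mu\approx\mu'$ if $w\mu\sim\mu'$ for some $w\in W$.
\end{defn}

Each choice of $a$ identifies $\cP(\theta,\rho)$ with the finite set $(\omega\cap V_{\theta,\rho})/\Lambda_{\theta,\rho}$.

\subsection{Marked subgroups}
A \emph{marking} of a full rank subgroup $\bL$ is a pair $(\theta,\psi)$ with $\theta\in\Theta$, $\psi\in\Psi$, and $\psi(\bM_\theta)=\bL$, where $\psi$ is taken modulo precomposition with $\bar\bM_\theta(\kb)$.

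Given a marking, write $\psi^{-1}\circ\gamma\circ\psi=\Int(c_\gamma)\circ\gamma$ with $c_\gamma\in\bG^*_{\ad}(\kb)$. Then $c_\gamma\gamma$ normalizes $\bM_\theta$. By the conjugacy of Borel pairs in $\bM_\theta$, the normalizer of $\bM_\theta$ in $\bG^*_{\ad}(\kb)\rtimes\Gamma$, modulo $\bar\bM_\theta(\kb)$, is the stabilizer of $\theta$ in $\cW$. Let $\rho(\gamma)$ be the image of $c_\gamma\gamma$. We call $(\theta,\rho)$ the type of the marking. It identifies $\pi_1(\bL)$ with $X/\Z\check\theta$, with $\Gamma$ acting through $\rho$.

Let $\cE(\theta,\rho)$ be the set of $\bG(k)$-orbits of marked subgroups of type $(\theta,\rho)$. Let $w\in W$ act by $w(\theta,\psi)=(w\theta,\psi\circ\Int(\dot w)^{-1})$, where $\dot w$ is any lift. This action commutes with $\bG(k)$ and changes the type to $(w\theta,{}^w\!\rho)$.

\begin{lemma}\label{lem:mark}
The rational classes of full rank subgroups are the $W$-orbits in $\bigsqcup\cE(\theta,\rho)$. The stabilizer in $W$ of a point lying over $\bL$ is isomorphic to $N_{\bG(k)}(\bL)/\bL(k)$.
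\end{lemma}

\begin{proof}
Markings exist because maximal tori are conjugate over $\kb$. If $(\theta,\psi)$ and $(\theta',\psi')$ mark $\bL$, we may adjust $\psi$ by $\bar\bM_\theta(\kb)$ so that $\psi^{-1}\psi'$ preserves $\bT$ and takes $\theta'$ to $\theta$. So $W$ is transitive on the markings of $\bL$. An element fixing a marking lies in $W_\theta$ and preserves $\theta$, so it is trivial. Thus the markings of $\bL$ form a $W$-torsor. The group $N_{\bG(k)}(\bL)$ acts on this torsor by automorphisms, and the stabilizer of each marking is $\bL(k)$. Both claims follow.
\end{proof}

\subsection{Pure inner forms}\label{sec:pure}
In this subsection we assume that $\bG=\bG^*_z$ for a cocycle $z$ in $\bG^*$, that the identity map lies in $\Psi$, and that $\inv(z)$ is represented by a coset $\tilde\omega\in X/Q$ mapping to $\omega$. The projection $X\to P$ restricts to a $W$-equivariant bijection $\tilde\omega\to\omega$, by which we identify these sets.

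Fix a type $(\theta,\rho)$ and an $a$-datum $a$, and put $m=m_{\rho,a}$. Then $\bM_\theta$ is a $k$-subgroup of $\bG^*_m$, which we denote by $\bH_{\theta,\rho,a}$. It contains $\bT_\rho$, and it is quasi-split because $\rho$ preserves $\theta$.

Since $\bG^*_{\ad}(\kb)$ is generated by $\bT_{\ad}(\kb)$ and the image of $\bG^*(\kb)$, every marking has the form $(\theta,\Int(g))$ for a unique coset $g\bM_\theta(\kb)$ in $\bG^*(\kb)$. A coset gives a marked subgroup of type $(\theta,\rho)$ exactly when
\begin{equation}\label{eq:ell}
g^{-1}z_\gamma\,\gamma(g)=\ell_\gamma\,m(\gamma)\quad\text{with }\ell_\gamma\in\bM_\theta(\kb)\text{ for all }\gamma\in\Gamma.
\end{equation}
In that case $\ell$ is a cocycle in $\bH_{\theta,\rho,a}$.

\begin{lemma}\label{lem:pure}
The class $\inv(\ell)$ has a representative $\lambda\in\tilde\omega$. The assignment $g\mapsto(\theta,\rho,a,\lambda)$ defines a bijection $\cE(\theta,\rho)\to\cP(\theta,\rho)$. These bijections do not depend on $a$, and they commute with $W$.
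\end{lemma}

\begin{proof}
Write $\bH=\bH_{\theta,\rho,a}$. As $g$ runs over its coset, $\ell$ runs over its cohomology class. Two elements $g,g'$ give the same $\ell$ if and only if $g'g^{-1}\in\bG(k)$. A cocycle $\ell$ occurs if and only if $\ell m$ is cohomologous to $z$ in $\bG^*$. By \eqref{eq:twist} and Lemma~\ref{lem:LS}(1), this means that $\inv(\ell)$ maps to $\inv(z)$. So $\cE(\theta,\rho)$ is in bijection with the set of torsion elements in the fiber over $\inv(z)$ of
\[
X/(\Z\check\theta+X(\rho))\longrightarrow X/(Q+X(\rho)).
\]
This fiber is the quotient of $\tilde\omega$ by $Q\cap(\Z\check\theta+X(\rho))=\Lambda_{\theta,\rho}$.

Write $X\otimes\R=V\oplus V'$, where $V'$ is the common kernel of the roots. An element of $\tilde\omega$ has torsion image if and only if it lies in $V_{\theta,\rho}\oplus V'(\rho)$. The condition on the second component always holds, because $\inv(z)$ is torsion. Hence $\cE(\theta,\rho)$ is in bijection with $(\omega\cap V_{\theta,\rho})/\Lambda_{\theta,\rho}$, that is, with $\cP(\theta,\rho)$.

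Let $a'$ be another $a$-datum, and let $\ell'$ and $\lambda'$ be attached to $g$ and $a'$. With $\beta$ as in Lemma~\ref{lem:LS}(3), we have $\bH_{\theta,\rho,a'}=\bH_\beta$ and $\ell=\ell'\beta$. By \eqref{eq:twist}, $\lambda\equiv\lambda'+d(a,a')$. So the bijection does not depend on $a$.

Finally let $w\in W$, and use the lift $\dot w=n(w,wa)$. By Lemma~\ref{lem:LS}(2), $\Int(\dot w)$ is a $k$-isomorphism $\bH\to\bH_{w\theta,{}^w\!\rho,wa}$, and the cocycle attached to $g\dot w^{-1}$ and $wa$ is $\dot w\ell\dot w^{-1}$. Its invariant is represented by $w\lambda$.
\end{proof}

\subsection{Arbitrary inner forms}\label{sec:inner}
We now reduce the general case to the previous one by enlarging the center. Call a finite Galois extension $E/k$ \emph{large} if it splits $\bT$ and the element $N=\sum_{\gamma\in\Gal(E/k)}\gamma$ kills $\omega\in P/Q$. Every finite separable extension lies in a large one: pass to a Galois extension splitting $\bT$, and then to its unramified extension of degree $|P/Q|$. Say that $E$ \emph{splits} $(\theta,\rho)$ if $\rho(\Gal(\kb/E))$ acts trivially on $X$.

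For large $E$ put $D=\Z[\Gal(E/k)]/\Z N$. The coset $\delta\omega\in P/Q$ is defined for $\delta\in D$. Put
\[
\tilde X=\{(x,\delta)\in(X\otimes\Q)\oplus D : x\in X+\delta\omega\}.
\]
This is a $\cW$-lattice, with an exact sequence
\begin{equation}\label{eq:XD}
0\longrightarrow X\longrightarrow\tilde X\longrightarrow D\longrightarrow0.
\end{equation}
With the roots $(x,\delta)\mapsto\alpha(x)$ and the coroots $(\check\alpha,0)$, it is the cocharacter lattice of a based root datum with $\Gamma$-action. The associated pinned quasi-split group $\tilde\bG^*$ contains $\bG^*$ and has the same derived and adjoint groups.

The coset $\tilde\omega=\omega\times\{1\}\in\tilde X/Q$ is killed by $N$, so it is torsion in the coinvariants. Choose a cocycle $z$ in $\tilde\bG^*$ whose invariant is represented by $\tilde\omega$. Its image in $\bG^*_{\ad}$ has invariant $\omega$, so some $\psi\in\Psi$ is a $k$-isomorphism $\bG^*_z\to\bG$. Through $\psi$ we view $\bG$ inside $\tilde\bG=\tilde\bG^*_z$, a group to which Section~\ref{sec:pure} applies. Full rank subgroups $\bL\subset\bG$ correspond to full rank subgroups $\tilde\bL\subset\tilde\bG$, with the same markings and types.

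\begin{lemma}\label{lem:enlarge}
If $E$ splits $(\theta,\rho)$, then $\cP(\theta,\rho)$ and $\cE(\theta,\rho)$ are the same for $\bG$ as for $\tilde\bG$.
\end{lemma}

\begin{proof}
The sequence $0\to\Z\to\Z[\Gal(E/k)]\to D\to0$ identifies $H_1(\Gal(E/k),D)$ with the kernel of multiplication by $[E:k]$ on $\Z$, which is zero. So \eqref{eq:XD} gives $X\cap\tilde X(\rho)=X(\rho)$. Hence $\Lambda_{\theta,\rho}$, and therefore $\cP(\theta,\rho)$, is unchanged.

Let $\bL$ have a marking of type $(\theta,\rho)$. The same equality shows that $\pi_1(\bL)_\Gamma\to\pi_1(\tilde\bL)_\Gamma$ is injective, so $H^1(k,\bL)\to H^1(k,\tilde\bL)$ is injective. Write $h\in\tilde\bG(k)$ as $gl$ with $g\in\bG(\kb)$ and $l\in\tilde\bL(\kb)$. The cocycle $g^{-1}\gamma(g)=l\gamma(l)^{-1}$ takes values in $\bL$ and is trivial in $\tilde\bL$, hence trivial in $\bL$. So we can choose $g\in\bG(k)$. Thus $\tilde\bG(k)=\bG(k)\tilde\bL(k)$, and $\tilde\bL(k)$ fixes the marking.
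\end{proof}

\begin{theorem}\label{thm:main}
For every connected reductive $k$-group $\bG$, the construction above gives bijections $\cE(\theta,\rho)\to\cP(\theta,\rho)$ that commute with $W$. They induce a bijection
\[
j\colon\cP/\!\approx\ \longrightarrow\ \{\text{$\bG(k)$-conjugacy classes of full rank subgroups of $\bG$}\}.
\]
The twisted Levi subgroups correspond to the parameters for which $\theta$ is $W$-conjugate to a subset of $\Delta$. The maximal tori correspond to those with $\theta=\emptyset$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:pure} and~\ref{lem:enlarge}, a choice of $(z,\psi)$ for a large $E$ gives a $W$-equivariant family of bijections indexed by the types split by $E$. There are finitely many such types, and the sets involved are finite. So the set $\mathcal F_E$ of families that arise is finite and nonempty.

If $E\subset E'$ are large, the natural map $D'\to D$ induces a $k$-homomorphism $(\tilde\bG^*)'\to\tilde\bG^*$ that is the identity on $\bG^*$. It takes a choice $(z',\psi)$ for $E'$ to a choice $(z,\psi)$ for $E$. By the functoriality of $\inv$, both choices give the same bijections on types split by $E$. So the $\mathcal F_E$ form a filtered inverse system of finite nonempty sets, and we fix an element of its limit. Now apply Lemma~\ref{lem:mark}.
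\end{proof}

When $\bG=\bG^*$ we take $z=1$, and then $j$ depends only on the pinning. Each later statement involves finitely many types. In proofs we therefore choose a large $E$ that splits them, replace $\bG$ by $\tilde\bG$, and work in the setting of Section~\ref{sec:pure}.

\begin{cor}\label{cor:tori}
The $\bG(k)$-conjugacy classes of $k$-tori in $\bG$ are in bijection with the $W$-orbits of pairs $(\mu,Y)$ of the following kind: $\mu\in\cP(\theta,\rho)$ for some type $(\theta,\rho)$, and $Y\subset X$ is a saturated $\rho(\Gamma)$-stable sublattice with $\Phi_\theta=\{\alpha\in\Phi:\alpha(Y)=0\}$.
\end{cor}

\begin{proof}
A $k$-torus $\bS$ is central in the twisted Levi subgroup $\bL=C_\bG(\bS)$. Given a marking $(\theta,\psi)$ of $\bL$, the map $\bS\mapsto X_*(\psi^{-1}\bS)$ is a bijection from the $k$-tori with centralizer $\bL$ to the lattices $Y$ in the statement. It is unchanged by $\bG(k)$-conjugation and commutes with $W$. Apply Theorem~\ref{thm:main}.
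\end{proof}

\section{Stable conjugacy}\label{sec:stable}

\subsection{Rational classes in a stable class}
Full rank subgroups $\bL$ and ${}^g\bL$, with $g\in\bG(\kb)$, are \emph{stably conjugate} if $g^{-1}\gamma(g)\in\bL(\kb)$ for all $\gamma$. A \emph{$k$-embedding} of a $k$-torus $\bS\subset\bG$ is a $k$-morphism $\bS\to\bG$ of the form $\Int(g)|_\bS$. Let $W_{\theta,\rho}$ be the stabilizer of $(\theta,\rho)$ in $W$.

\begin{cor}\label{cor:stable}
The stable classes of full rank subgroups correspond to the $W$-orbits of types $(\theta,\rho)$ with $\omega\cap V_{\theta,\rho}\neq\emptyset$. Fix such a type and an $a$-datum $a$. Let $W_{\theta,\rho}$ act on $A=(\omega\cap V_{\theta,\rho})/\Lambda_{\theta,\rho}$ by
\[
w*\lambda=w\lambda+d(a,wa).
\]
\begin{enumerate}
\item The rational classes in the stable class correspond to the orbits in $A$.
\item If $\bL$ corresponds to $\lambda$, then $N_{\bG(k)}(\bL)/\bL(k)$ is isomorphic to the stabilizer of $\lambda$.
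\item If $\bL=C_\bG(\bS)$ for a $k$-torus $\bS$, then $A$ indexes the $k$-embeddings of $\bS$ up to $\bG(k)$-conjugacy.
\end{enumerate}
\end{cor}

\begin{proof}
Let $(\theta,\psi)$ mark $\bL$. Then $(\theta,\Int(g)\circ\psi)$ is a marked subgroup of the same type if and only if $g^{-1}\gamma(g)\in\bL(\kb)$ for all $\gamma$. Every marked subgroup of that type arises from a unique such coset $g\bL(\kb)$. In (3), these cosets also index the $k$-embeddings of $\bS$. Since $(\theta,\rho,wa,w\lambda)\sim(\theta,\rho,a,w*\lambda)$, everything follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:mark}.
\end{proof}

The translation term can often be removed.

\begin{lemma}
In each of the following cases there is an $a$-datum $a$ with $d(a,wa)=0$ for all $w\in W_{\theta,\rho}$.
\begin{enumerate}
\item The extension $k_\alpha/k_{\pm\alpha}$ is unramified for every symmetric $\alpha$.
\item The field $k$ has characteristic two.
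\item The field $k$ contains a root of unity of order $2^{r+1}$, where $2^r$ is the largest power of two dividing the exponent of $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) take all the $a_\alpha$ to be units. In case (2) take $a=1$.

Consider case (3). The restrictions of $a$-data to a symmetric orbit $O$ fall into two classes modulo norms. It suffices to show that the stabilizer of $O$ in $W_{\theta,\rho}$ fixes both classes, for then we can choose one class for each $O$ equivariantly. It is enough to test an element $w$ whose order is a power of two. It acts $k$-linearly on the nonzero space of $\rho$-equivariant functions $f\colon O\to\kb$ with $f_{-\alpha}=-f_\alpha$. It has an eigenvector, and the eigenvalue is a $2^r$-th root of unity. The eigenvector vanishes nowhere. The eigenvalue is a square in $k$, hence a norm. So $w$ fixes a class, and therefore both.
\end{proof}

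\subsection{Inclusions}
Let $(\theta,\rho)$ be a type with $\theta\subset\Delta$. Call an $a$-datum, or a parameter containing it, \emph{adapted} if it equals $1$ on $\Phi_\theta\cap\Phi^+$ and is $W_\theta$-invariant on $\Phi\smallsetminus\Phi_\theta$. Adapted $a$-data exist. Indeed, the roots outside $\Phi_\theta$ have nonzero restriction to the common kernel of $\theta$ in $V$. Choose an odd equivariant function on these restrictions as in Section~\ref{sec:adata}, and pull it back. Thus every twisted Levi subgroup has an adapted parameter.

Let $\bL\subset\bL'$ be full rank subgroups with $\bL'$ a twisted Levi subgroup. We can choose markings $(\theta,\psi)$ and $(\theta',\psi)$ with the same $\psi$ and with $\theta'\subset\Delta$. Their types satisfy $\rho(\gamma)=u_\gamma\rho'(\gamma)$ with $u_\gamma\in W_{\theta'}$, and this determines $\rho'$. Let $a'$ be adapted to $(\theta',\rho')$. Its restriction to $\Phi\smallsetminus\Phi_{\theta'}$ is also $\rho$-equivariant, so it extends to an $a$-datum $a$ for $\rho$.

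\begin{lemma}\label{lem:incl}
If the marked subgroup $\bL$ has parameter $(\theta,\rho,a,\lambda)$, then $\bL'$ has parameter $(\theta',\rho',a',\lambda)$.
\end{lemma}

\begin{proof}
Since $\rho'(\gamma)$ preserves $\Phi_{\theta'}\cap\Phi^+$, the element $n(\rho'(\gamma),b)$ depends only on the values of $b$ outside $\Phi_{\theta'}$. So Lemma~\ref{lem:mult} gives
\[
n(\rho(\gamma),a)=n(u_\gamma,a)\,n(\rho'(\gamma),a').
\]
Thus $e_\gamma=n(u_\gamma,a)$ is a cocycle in $\bH_{\theta',\rho',a'}$. It comes from the derived group of a Levi subgroup of $\bG^*_{\sco}$. That derived group is simply connected, so $\inv(e)=0$. The cocycles in \eqref{eq:ell} satisfy $\ell'=\ell e$. Apply \eqref{eq:twist}.
\end{proof}

\subsection{Examples}
Let $E/k$ be a separable quadratic extension. Put $\epsilon=0$ if $-1$ is a norm from $E$, and $\epsilon=1$ otherwise.

\begin{example}
Let $\bG^*$ be split and simply connected with $-1\in W$. Take $\theta=\emptyset$, and let $\rho$ act through $\Gal(E/k)\cong\{\pm1\}$. Then $A=\omega/2Q$. Take $a$ constant on $\Phi^+$, and let $\eta$ be half the sum of the positive coroots. Then $d(a,wa)=\epsilon(\eta-w\eta)$, so translation by $-\epsilon\eta$ makes the action linear. The rational classes therefore correspond to the points $x$ of the closed fundamental alcove of $Q\rtimes W$ with $2x\in\omega+\epsilon\eta$.

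For split $\mathrm{Sp}_4$ there are three classes if $\epsilon=0$ and one if $\epsilon=1$. For $E_7$, the coweights of the form $2x$ are $0$, $\check\varpi_1$, $\check\varpi_6$, $2\check\varpi_7$, which lie in $Q$, and $\check\varpi_2$, $\check\varpi_7$, which do not. Also $\eta\notin Q$. So split $E_7$ over $\Q_2$ has four classes for $E=\Q_2(\sqrt2)$ and two for $E=\Q_2(\sqrt{-2})$. In the nonsplit inner form these numbers are exchanged.
\end{example}

\begin{example}
Let $\bG=\mathrm{Sp}_4$, so $X=Q=\Z e_1\oplus\Z e_2$. Let $\theta$ consist of one simple root, and let $\Gal(E/k)$ act by the reflection $s$ that fixes it. Then $W_{\theta,\rho}=\{1,s\}$, and there is one symmetric orbit.

If the root is long, then $\Lambda_{\theta,\rho}=2\Z e_1+\Z e_2$ and $s*\lambda=\lambda+\epsilon e_1$. There are $2-\epsilon$ classes. If it is short, then $\Lambda_{\theta,\rho}$ is spanned by $e_1\pm e_2$ and $s$ acts trivially. There are two classes. For unramified $E$ this agrees with \cite{D22}.

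The field $\Q_2$ has seven quadratic extensions, and three of them have $\epsilon=0$. Counting also the two split Levi subgroups, $\mathrm{Sp}_4$ over $\Q_2$ has $2+10+14=26$ rational classes of twisted Levi subgroups of semisimple rank one.
\end{example}

\section{Positions in the building}\label{sec:building}

In this section we pass from an adapted parameter to Bruhat--Tits data.

\subsection{The apartment attached to a parameter}
Let $(\theta,\rho,a,\lambda)$ be adapted. Put $\cA_\rho=V^{\rho(I)}$. For $\mu$ in $X$ or $P$, let $\bar\mu\in\cA_\rho$ be the $\rho(I)$-average of its image in $V$. Let $t_y$ denote translation by $y$, and put
\[
W^{\aff}_{\theta,\rho}=\{t_{\bar\mu}:\mu\in\Z\check\theta\}\rtimes W_\theta^{\rho(I)}.
\]
By the next lemma this is an affine Weyl group. Let $C_{\theta,\rho}$ be the alcove on which $\theta$ is positive and whose closure contains $0$. Let $\phi$ be the unique element of the coset $W^{\aff}_{\theta,\rho}\,t_{-\bar\lambda}\,\rho(\Fr)$ that stabilizes $C_{\theta,\rho}$.

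\begin{lemma}\label{lem:apt}
Let $\bH=\bH_{\theta,\rho,a}$. The apartment of $\bT_\rho$ in $\cB(\bH,K)$ can be identified with $\cA_\rho$ so that the affine Weyl group is $W^{\aff}_{\theta,\rho}$ and $\Fr$ acts by $\rho(\Fr)$. There is an unramified cocycle $\ell$ in $\bH$ such that $\kappa(\ell_\Fr)$ is the image of $\lambda$ and $\ell_\Fr\circ\Fr$ acts on this apartment by $\phi$.
\end{lemma}

\begin{proof}
Let $x\in\rho(\Gamma)$, $u\in W_\theta$, and $u'=xux^{-1}$. Since $a$ is adapted, $n(u,a)=n(u)$ and $n(x,u'^{-1}a)=n(x,a)$. Applying Lemma~\ref{lem:mult} to $xu=u'x$ gives $n(x,a)n(u)=n(u')n(x,a)$. So $n(u)\in\bH_{\sco}(K)$ for $u\in W_\theta^{\rho(I)}$, and $\Fr$ permutes these elements. Together with $\bT_\rho(K)$ they generate the stabilizer of the apartment in $\bH(K)$.

These $n(u)$ and $\Fr$ generate a finite group of affine maps. Take any of its fixed points as origin. An element $t\in\bT_\rho(K)$ acts as translation by $-\overline{\kappa(t)}$. The first claim now follows from (K1), applied to the preimage of $\bT_\rho$ in $\bH_{\sco}$.

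By (K2) there is an unramified cocycle $\ell$ with invariant $\lambda$. By (K1) we can change it by a coboundary so that $\kappa(\ell_\Fr)=\lambda$ in $\pi_1(\bH)_I$. By (B1) for $\bH_\ell$, we can change it further by an element of $\bH_{\sco}(K)$ so that $\ell_\Fr\circ\Fr$ stabilizes $\cA_\rho$ and $C_{\theta,\rho}$. Then $\ell_\Fr=t\,n(u)$, where $\kappa(t)\in X_{\rho(I)}$ is represented by an element of $\lambda+\Z\check\theta$. Hence $\ell_\Fr\circ\Fr$ acts by $\phi$.
\end{proof}

Apply this first with $\theta=\Delta$ and $\rho(\gamma)=\gamma$, and write $\cA$, $W^{\aff}$, $C$, $\phi_\bG$ for the resulting objects. Replacing $z$ by a cohomologous cocycle, and transporting the identification $\bG=\bG^*_z$, does not change $j$. So we take $z$ to be the cocycle given by the lemma. Then $\cA$ is an apartment of $\cB(\bG,K)$ on which $\Fr$ acts by $\phi_\bG$, and $C$ is a $\Fr$-stable alcove.

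\subsection{Tame and unramified twisted Levi subgroups}
A twisted Levi subgroup is quasi-split over $K$. So it is tame exactly when wild inertia acts trivially on $X$ through $\rho$. In that case $\bG$ is tame and $w_\gamma=1$ on wild inertia.

For the tame case we need some notation. Put $Q_{(p)}=Q\otimes\Z_{(p)}$, where $\Z_{(0)}=\Q$. Let $\sigma\in I$ lift a topological generator of tame inertia, and put $s=\rho(\sigma)$. Choose a homomorphism $r\mapsto\varpi^r$ from $\Z_{(p)}$ to $\kb^\times$ with $\varpi^1$ a uniformizer of $k$, and put $\zeta^r=\sigma(\varpi^r)/\varpi^r$. By linearity we get elements $\varpi^v,\zeta^v\in\bT_{\sco}(\kb)$ for $v\in Q_{(p)}$. Put
\[
y_a=-\tfrac12\sum_{\alpha>0}\nu(a_\alpha)\check\alpha\qquad\text{and}\qquad a^\circ_\alpha=a_\alpha\varpi^{-\nu(a_\alpha)}.
\]
Let $\mathsf G$ be the group of $\mathfrak F$-points of the simply connected Chevalley group with root system $\Phi$. On it $\sigma$ acts by a pinned automorphism.

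An unramified twisted Levi subgroup is $\bG(K)$-conjugate to a standard Levi $K$-subgroup. So it has an adapted parameter with $\rho(\gamma)=\gamma$ for $\gamma\in I$. We may take $a$ to have unit values, since $I$ preserves $\Phi^+$ and so all the quadratic extensions involved in choosing $a$ are unramified. Call such a parameter \emph{unramified}.

\begin{theorem}\label{thm:building}
Let $(\theta,\rho,a,\lambda)$ be adapted. There is a subgroup $\bL$ in the corresponding rational class, and an identification $\iota$ of $\cA_\rho$ with an apartment of $\cB(\bL,K)$, with the following properties.
\begin{enumerate}
\item We have $\Fr\circ\iota=\iota\circ\phi$, and $\iota(\cA_\rho^\phi)$ is an apartment of $\cB(\bL,k)$. In particular $\bL/\bZ$ has $k$-rank $\dim\cA_\rho^\phi$.

\item Suppose $\bL$ is tame. For $y\in\cA_\rho$, let $x(y)$ be the point of $\bar C$ that is $\bG_{\sco}(K)$-conjugate to $\iota(y)$. The map $y\mapsto x(y)$ is continuous, and $x(y)$ is $\bG_{\sco}(k)$-conjugate to $\iota(y)$ when $\phi(y)=y$. The points $y$ for which $v=y_a+y$ lies in $Q_{(p)}$ are dense. For such $y$, the point $x(y)$ is the unique $x\in\bar C\cap Q_{(p)}$ for which the reductions of
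\[
\zeta^{-x}\sigma\qquad\text{and}\qquad\zeta^{-sv}\,n(s,a^\circ)
\]
are $\mathsf G$-conjugate.

\item Suppose the parameter is unramified, so that $\cA_\rho=\cA$. Choose $y$ in general position in $\cA^\phi$, and $\tau\in W^{\aff}$ with $\tau y\in\bar C$. Then $\tau y$ is fixed by $\phi_\bG$ and by $w=\phi_\bG\tau\phi^{-1}\tau^{-1}\in W^{\aff}$. Let $F$ be the facet of $\cA^{\Fr}$ containing $\tau y$, and let $\theta_K$ be the set of relative roots over $K$ obtained from $\tau\theta$. Then $(F,\theta_K,w)$ is an elliptic triple that corresponds to $\bL$ under \cite[Theorem 5.5.4]{D22}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\bH$ and $\ell$ be as in Lemma~\ref{lem:apt}, and put $m=m_{\rho,a}$. Choose $g_0\in\bG^*_{\sco}(\kb)$ with $g_0^{-1}\gamma(g_0)=m(\gamma)$. Then $g_0\ell g_0^{-1}$ and $z$ are unramified cocycles in $\bG^*$, and their values at $\Fr$ have the same image under $\kappa$. By (K2) there is $h\in\bG^*(K)$ with $g_0\ell_\gamma g_0^{-1}=h^{-1}z_\gamma\gamma(h)$, and $\kappa(h)$ is then fixed by $\Fr$. By (K1) we can multiply $h$ on the left by an element of $\bG(k)$ so that $\kappa(h)=0$.

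The element $g=hg_0$ satisfies \eqref{eq:ell}. So $\bL={}^g\bM_\theta$ has the given parameter, and $\Int(g)\colon\bH_\ell\to\bL$ is a $k$-isomorphism. Let $\iota$ be the induced map. Then (1) follows from Lemma~\ref{lem:apt} and (B1).

(2) The cocycle $m$ is trivial on wild inertia. So there is a finite tame extension $E/K$ that splits $\bG^*_{\sco}$ and over which $g_0$ and $a$ are defined. Identify $V$ with the apartment of $\bT$ in $\cB(\bG^*,E)$, with the origin given by the pinning. The $n(w)$ and $\Gamma$ act linearly, and $\check\alpha(c)$ acts as translation by $-\nu(c)\check\alpha$. We have
\begin{equation}\label{eq:ya}
y_a-\rho(\gamma)y_a=-\sum_{\alpha>0,\ \rho(\gamma)^{-1}\alpha<0}\nu(a_\alpha)\check\alpha,
\end{equation}
so $n(\rho(\gamma),a)$ fixes $y_a$. Since $a$ is adapted, $W_\theta$ also fixes $y_a$. By (B3) we may therefore use $y_a$ as the origin in Lemma~\ref{lem:apt}, and then $\iota(y)=g(y_a+y)$.

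Continuity holds because the retraction onto $\bar C$ does not increase distances. The claim about fixed points is (B2). The affine action of $I$ on $V$ by the $n(\rho(\gamma),a)$ preserves the dense subset $Q_{(p)}$ and factors through a finite group whose order is invertible in $\Z_{(p)}$. Averaging gives the density claim.

Now let $v=y_a+y\in Q_{(p)}$ and $x=x(y)$. By (B2) there is $g_1\in\bG^*_{\sco}(K)g_0$ with $g_1v=x$, and we have $g_1^{-1}\sigma g_1=n(s,a)$. The points $x$ and $v$ are conjugate under the affine Weyl group over $E$, so $x\in Q_{(p)}$. Enlarge $E$ so that $\varpi^x$ and $\varpi^v$ are $E$-rational. The element $\varpi^xg_1\varpi^{-v}$ fixes the origin, so it lies in $\bG^*_{\sco}(\cO_E)$. It conjugates
\[
\varpi^vn(s,a)\varpi^{-v}=\varpi^{v-sv}\zeta^{-sv}n(s,a)=\zeta^{-sv}n(s,a^\circ)
\]
to $\varpi^x\sigma\varpi^{-x}=\zeta^{-x}\sigma$. Here we used \eqref{eq:ya} and $v-sv=y_a-sy_a$. So the reductions are conjugate.

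For uniqueness, suppose $x'\in\bar C\cap Q_{(p)}$ and the reductions of $\zeta^{-x}\sigma$ and $\zeta^{-x'}\sigma$ are conjugate. After enlarging $E$, these elements define cocycles of $\Gal(E/K)$ in $\bG^*_{\sco}(\cO_E)$ with cohomologous reductions. Complete $K$ and $E$, which does not change the buildings. Reduction is surjective, and its kernel has a complete filtration whose quotients are $\mathfrak F$-vector spaces, on which $[E:K]$ is invertible. So the two cocycles are cohomologous, say by $g_2$. Then $\varpi^{-x}g_2\varpi^{x'}$ is fixed by $\sigma$ and takes $x'$ to $x$. By (B2), $x=x'$.

(3) Here $m$ is unramified, so $g\in\bG(K)$ and $\kappa(g)=0$. Since $a$ has unit values, $m(\Fr)$ fixes the origin of $\cA$. We may therefore use this origin for $\bH$. Then $\iota(y)=gy$, and $g^{-1}\circ\Fr\circ g$ acts on $\cA$ by $\phi$.

We have $\phi\in W^{\aff}\phi_\bG$, so $w\in W^{\aff}$. The points $\tau y$ and $w\tau y=\phi_\bG\tau y$ both lie in $\bar C$, so they are equal. Lift $\tau$ to $\dot\tau\in\bG_{\sco}(K)$ and put $g'=g\dot\tau^{-1}$. The point $g'\tau y=gy$ is $\Fr$-fixed. By (B2), after multiplying $g$ on the left by an element of $\bG_{\sco}(k)$, we may assume that $g'$ fixes $\tau y$. So $g'$ lies in the parahoric subgroup of $F$.

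The element $\Fr(g')^{-1}g'$ stabilizes $\cA$ and acts on it by $w$, and $\bL={}^{g'}\bM_{\tau\theta}$. This is how \cite[\S\S5.4--5.5]{D22} attaches a subgroup to $(F,\theta_K,w)$. By (1) and the choice of $y$, the facet $F$ is maximal in $\cB(\bL,k)$. The first half of the proof of \cite[Theorem 5.5.4]{D22} shows that such a triple is elliptic.
\end{proof}

\begin{rem}
For any twisted Levi subgroup $\bL$, the centralizer of the $K$-split part of its center is an unramified twisted Levi subgroup. Lemma~\ref{lem:incl} gives the parameter of that centralizer, and Theorem~\ref{thm:building}(3) then gives its triple.
\end{rem}

\subsection{Wild tori in good residual characteristic}
Let $\bS$ be a $K$-minisotropic maximal $k$-torus, so that $\bS/\bZ$ is $K$-anisotropic. Let $E/K$ be a finite Galois extension splitting $\bS$. The apartment of $\bS$ in $\cB(\bG,E)$ has a unique Galois-fixed point $v_\bS$. Following \cite[\S2.2]{D23}, let $x_\bS$ be the point of $\cB(\bG,K)$ nearest to $v_\bS$. It is fixed by $\Fr$.

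Let $\bS'$ be the largest tame subtorus of $\bS$, and put $\bL=C_\bG(\bS')$. Lemma~\ref{lem:incl} produces an adapted parameter $(\theta,\rho,a,\lambda)$ for $\bL$ from a parameter for $\bS$.

\begin{theorem}\label{thm:wild}
Suppose $\bG$ is tame and $p>0$ is a good prime for $\Phi$. Then $\bL$ is tame, and the component of $\Phi_\theta$ containing $\alpha\in\theta$ has type $A_{n_\alpha-1}$ with $n_\alpha$ a power of $p$. Put $e_\alpha=|\rho(I)\alpha|$, and let $y\in\cA_\rho$ be the point with
\[
\alpha(y)=\frac1{n_\alpha e_\alpha}\qquad\text{for all }\alpha\in\theta .
\]
Then $x_\bS$ is $\bG(k)$-conjugate to the point $x(y)$ of Theorem~\ref{thm:building}(2).
\end{theorem}

\begin{proof}
Since $\bG$ is tame, wild inertia acts on $X_*(\bS)$ through a $p$-subgroup $R$ of the Weyl group, with fixed lattice $X_*(\bS')$. So $R$ lies in the Weyl group of $\bL$, and $\bL$ is tame. Also $R$ fixes no nonzero vector in the span of the coroots of $\bL$. Hence, for each irreducible component, $p$ divides the size of every Weyl orbit of nonzero vectors.

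Types $B$, $C$, $D$ have an orbit whose size is a power of two. Types $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ have orbits of sizes $6$, $24$, $27$, $576$, $240$. These sizes involve only bad primes. So every component has type $A_{n-1}$, and $R$ is transitive on the $n$ letters. Thus $n$ is a power of $p$. As $\bS$ is $K$-minisotropic, $\cA_\rho\subset\R\check\theta$, so $y$ is well defined.

After a rational conjugation we may assume that $\bL$ is the subgroup of Theorem~\ref{thm:building}. Let $E_0$ be the maximal tame subextension of $E/K$; it splits $\bL$. The point of $\cB(\bG,E_0)$ nearest to $v_\bS$ is Galois-fixed, so by (B3) it is $x_\bS$. It is also fixed by $\bS'(\cO_{E_0})$, whose fixed point set in $\cB(\bG,E_0)$ is $\cB(\bL,E_0)$ \cite[\S4.1]{D22}. So $x_\bS\in\cB(\bL,K)$.

Fix $\alpha\in\theta$, and write $n=n_\alpha$ and $e=e_\alpha$. Let $K_\alpha\subset E_0$ be the fixed field of the stabilizer of $\alpha$ in $I$; it has degree $e$ over $K$. This stabilizer fixes every simple root in the component of $\alpha$. Indeed, for odd $n$ the diagram involution fixes no node, and for even $n$ we have $p=2$, so $I$ acts through a group of odd order. Thus the component gives a direct factor $\mathrm{PGL}_n$ of $\bL_{\ad}$ over $K_\alpha$.

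The point $x_\bS$ is the point of $\cB(\bL,K_\alpha)$ nearest to $v_\bS$. These buildings are metric products, so the same holds for the projections to the building of the factor $\mathrm{PGL}_n$. The image of $\bS$ in this factor is anisotropic. Its group of points is $E'^\times/K_\alpha^\times$ with $E'/K_\alpha$ totally ramified of degree $n$. This group fixes the projection of $v_\bS$, hence that of $x_\bS$. A uniformizer of $E'$ permutes the $n$ types of vertices cyclically. So $x_\bS$ projects to the barycenter of an alcove of $\mathrm{PGL}_n(K_\alpha)$.

Choose $y'\in\bar C_{\theta,\rho}$ such that $\iota(y')$ is $\bL_{\sco}(K)$-conjugate to $x_\bS$. It also projects to a barycenter. Let $\tilde\alpha$ be the highest root of the component of $\alpha$. We claim that $\tilde\alpha=1/e$ is a reflection hyperplane of $W^{\aff}_{\theta,\rho}$. If no element of $I$ reverses the component, put $\beta=\tilde\alpha$. Otherwise $n$ is odd, and we write $\tilde\alpha=\beta+\beta'$ with roots $\beta,\beta'$ exchanged by the reversal. In both cases the average of $\check\beta$ is orthogonal to the hyperplane $\tilde\alpha=0$ of $\cA_\rho$, and $\tilde\alpha$ takes the value $2/e$ on it. Composing this translation with the reflection in $\tilde\alpha=0$ proves the claim.

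It follows that $\tilde\alpha(y')\leq1/e$, and the simple roots are nonnegative at $y'$. The origin projects to a vertex for $\mathrm{PGL}_n(K_\alpha)$, since it is fixed by the Tits lifts $n(u)\in\mathrm{SL}_n(K_\alpha)$. So these inequalities define a single closed alcove of that group. At its barycenter every simple root takes the value $1/(ne)$. Hence $y'=y$. Since $x_\bS$ is $\Fr$-fixed, the theorem follows from (B2).
\end{proof}

\end{document}
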